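\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[top=2.5cm,bottom=3.3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\Ks}{\mathcal K^n_s}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[A splitting identity for the local log-Brunn-Minkowski deficit]
{A splitting identity for the deficit in the local log-Brunn-Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

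\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that the local log-Brunn-Minkowski
inequality (LLBM) passes from a symmetric convex body $K$ and its projections to
$K+Z$, for every symmetric zonoid $Z$. The proof rests on a three-term identity
for the deficit of $K$ plus a segment, which is read off from the projection
formula without differentiating. The same identity gives a short proof of Wang's
theorem on equality cases for smooth bodies, and removes both of its $C^2$
assumptions.
\end{abstract}

\maketitle

\section{Introduction}

For convex bodies $K,L\subseteq\R^n$ and $t\in[0,1]$, the Brunn-Minkowski
inequality bounds the volume of their Minkowski average from below:
\[
  |(1-t)K+tL|\geq |K|^{1-t}|L|^t .
\]
B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} asked whether, for
origin-symmetric bodies, this average can be replaced by the smaller body
\[
  \{x\in\R^n:\la x,u\ra\leq h_K(u)^{1-t}h_L(u)^t\text{ for all }u\in S^{n-1}\},
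\]
where $h_K$ is the support function of $K$. The resulting statement is the
\emph{log-Brunn-Minkowski inequality} (log-BM). In this note we simplify the
proofs of the theorems of Wang \cite{Wang} on its infinitesimal form.

\medskip
\noindent\textbf{Equivalent formulations.}
Let $\Ks$ be the class of origin-symmetric convex bodies in $\R^n$ with nonempty
interior. We write $V$ for mixed volume and $S_K$ for the area measure of $K$.
A body $K\in\Ks$ \emph{satisfies LLBM}, the local log-Brunn-Minkowski inequality,
if for all $L\in\Ks$
\begin{equation}\label{eq:llbm}
  \frac{V(K[n-1],L)^2}{|K|}\geq \frac{n-1}{n}\,V(K[n-2],L,L)
  +\frac1{n^2}\int\frac{h_L^2}{h_K}\,dS_K .
\end{equation}
This is the second variation of log-BM at $K$. By \cite{KM,CHLL,Putterman},
log-BM holds in $\R^n$ exactly when every $K\in\Ks$ satisfies LLBM.

\medskip
\noindent\textbf{Prior work.}
The planar case of log-BM is due to \cite{BLYZ}, and LLBM for the Euclidean ball
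to Colesanti, Livshyts and Marsiglietti \cite{CLM}. Van Handel \cite{vH} proved
LLBM for zonoids, combining the spectral theory of the Hilbert operator with an
induction over projections. Xi \cite{Xi} treated the first-order form of log-BM
for zonoids through a reverse inequality.

The work closest to ours is that of Wang \cite{Wang}. He differentiates the
deficit in \eqref{eq:llbm} along $K+tI$, where $I$ is a segment, completes a
square, and finds a normalization of the test function for which the square
vanishes along the whole path. The deficit is then monotone. From this he obtains
Theorem \ref{thm:sum} below, another proof for zonoids, and Theorem \ref{thm:eq}
for bodies with $C^2$ support functions. Under stronger regularity assumptions,
equality in LLBM is also studied by He and Liu \cite{HeLiu} and in
\cite[App.~B]{Flows}.

More recently, a proof of log-BM in all dimensions was presented in
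\cite{OpenAI}; see also \cite[Sec.~5]{HanZhu}, and \cite{LSX} for equality in the
global inequality. That result contains the conclusion of Theorem \ref{thm:sum}
and supplies the hypothesis of Theorem \ref{thm:eq}. Its proof, which goes through
a tensor estimate in moment coordinates, is much more involved than the arguments
below, and we make no use of it.

\medskip
\noindent\textbf{Main ideas of this paper.}
Let $D_s$ be the space of functions $h_L-h_{L'}$ on $S^{n-1}$ with $L,L'\in\Ks$.
For $K\in\Ks$ and $f\in D_s$ put
\[
  a_K(f):=nV(K[n-1],f)=\int f\,dS_K,\qquad b_K(f):=n(n-1)V(K[n-2],f,f),
\]
with $b_K=0$ if $n=1$, and define the \emph{deficit}
\[
  \delta(K,f):=\frac{a_K(f)^2}{|K|}-b_K(f)-\int\frac{f^2}{h_K}\,dS_K .
\]
This is $n^2$ times the quantity $\Delta(K,f)$ of \cite{Wang}. For the orthogonal
projection $P_EK$ onto a subspace $E$, all these quantities are computed inside
$E$, with $\dim E$ in place of $n$ and with $f$ restricted to $E$.
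Inequality \eqref{eq:llbm} reads $\delta(K,h_L)\geq0$. As in \cite{Wang}, we use
it in the equivalent form $\delta(K,f)\geq0$ for all $f\in D_s$; see
Fact \ref{fact:test}.

\begin{lemma}[{\cite[Lem.~1.1]{Wang}}]\label{lem:inv}
For all $c\in\R$ we have $\delta(K,f+ch_K)=\delta(K,f)$. In particular,
$\delta=0$ in dimension one.
\end{lemma}

\begin{proof}
The symmetric bilinear form associated with $\delta(K,\cdot)$ takes the value
$na_K(f)-(n-1)a_K(f)-a_K(f)=0$ at $(f,h_K)$, for every $f$. In dimension one,
each even function is a multiple of $h_K$.
\end{proof}

Now let $I$ be an origin-symmetric segment of length $\ell>0$, and set $M=K+I$
and $P=P_{I^\perp}K$. Adding $I$ lengthens each chord of $K$ parallel to $I$ by
$\ell$. Correspondingly, the projection formula gives (see Section \ref{sec:proj})
\begin{equation}\label{eq:add}
  |M|=|K|+\ell|P|,\qquad S_M=S_K+\ell S_P,\qquad b_M=b_K+\ell b_P .
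\end{equation}
Our observation is that the deficit splits in the same way, up to a visibly
nonnegative term.

\begin{proposition}\label{prop:split}
Let $n\geq2$, $K\in\Ks$ and $f\in D_s$. Put $g=f-ch_M$, where
$c=\frac{a_M(f)}{|M|}-\frac{a_P(f)}{|P|}$. Then
\begin{equation}\label{eq:split}
  \delta(M,f)=\delta(K,g)+\ell\,\delta(P,g)
  +\int g^2\Bigl(\frac1{h_K}-\frac1{h_M}\Bigr)dS_K .
\end{equation}
\end{proposition}

\begin{proof}
We have $a_M(h_M)=n|M|$, and $a_P(h_M)=(n-1)|P|$ because $h_M=h_P$ on $I^\perp$.
Hence $a_M(g)/|M|$ and $a_P(g)/|P|$ have a common value $\lambda$, and
$a_K(g)=\lambda|K|$ by \eqref{eq:add}. Using Lemma \ref{lem:inv} and
\eqref{eq:add} once more,
\begin{align*}
  \delta(M,f)&=\lambda^2|M|-b_M(g)-\int\frac{g^2}{h_M}\,dS_M\\
  &=\Bigl(\lambda^2|K|-b_K(g)-\int\frac{g^2}{h_M}\,dS_K\Bigr)
   +\ell\Bigl(\lambda^2|P|-b_P(g)-\int\frac{g^2}{h_P}\,dS_P\Bigr),
\end{align*}
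which is the right side of \eqref{eq:split}.
\end{proof}

The integral in \eqref{eq:split} is nonnegative since $h_M\geq h_K$. Thus
$\delta(K+I,f)\geq\delta(K,g)$ whenever $P$ satisfies LLBM, which is the
monotonicity principle \cite[Lem.~3.1]{Wang}. The idea of adding segments and the
constant $c$ are Wang's, and \eqref{eq:split} can also be recovered by integrating
his derivative formula. The gain is that the finite identity is easier to prove
than the infinitesimal one: there is nothing to differentiate, no square to
complete, and no path along which the normalization must be checked. The main
theorem follows from it without induction on the dimension.

\begin{theorem}[{\cite[Thm.~1.2]{Wang}}]\label{thm:sum}
Let $K\in\Ks$, and suppose that $P_EK$ satisfies LLBM for every nonzero linear
subspace $E\subseteq\R^n$, including $E=\R^n$. Then $K+Z$ satisfies LLBM for every
origin-symmetric zonoid $Z\subseteq\R^n$.
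\end{theorem}

Taking for $K$ a small ball gives LLBM for zonoids. This replaces the analysis of
a degenerating cube and the separate induction in \cite[Sec.~3.2]{Wang}.

Keeping the integral in \eqref{eq:split}, we can also settle the case of equality.
A convex body is \emph{smooth} if it has only one supporting hyperplane at each
boundary point.

\begin{theorem}\label{thm:eq}
Assume that LLBM holds for all origin-symmetric bodies in dimensions $n$ and
$n-1$. If $K\in\Ks$ is smooth and $f\in D_s$ satisfies $\delta(K,f)=0$, then $f$
is a multiple of $h_K$. In particular, an origin-symmetric convex body $L$ gives
equality in \eqref{eq:llbm} only if $L=cK$ for some $c\geq0$.
\end{theorem}

This is \cite[Thm.~1.3]{Wang} without the assumptions that $h_K$ and $h_L$ are
$C^2$. Those assumptions serve in \cite{Wang} to differentiate the deficit along
inner and outer parallel bodies. We also use inner parallel bodies, but only to
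see that $K$ is within $o(\eps)$ of a body having $\eps I$ as a summand. A crude
Lipschitz bound then suffices.

\medskip
\noindent\textbf{Organization.}
Section \ref{sec:prelim} lists the standard facts that we use. Theorem
\ref{thm:sum} and the case of zonoids are treated in Section \ref{sec:zonoid}, and
Theorem \ref{thm:eq} in Section \ref{sec:eq}. The appendix justifies the passage
from test bodies to test functions, which our proof shares with that of
\cite{Wang}.

\section{Preliminaries}\label{sec:prelim}

\subsection{}
Convex bodies are nonempty compact convex sets, and they converge in the Hausdorff
metric. An origin-symmetric \emph{zonoid} is a limit of finite sums of
origin-symmetric segments. We write $K\div L=\{x:x+L\subseteq K\}$.

Our reference for mixed volumes is \cite[Chap.~5]{Schneider}. They are symmetric,
Minkowski multilinear, continuous, and monotone under inclusion; $K[j]$ stands for
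$j$ copies of $K$. They extend multilinearly to differences of support functions,
which are dense in $C(S^{n-1})$, and
\[
  V(f,C_1,\dots,C_{n-1})=\frac1n\int f\,dS_{C_1,\dots,C_{n-1}} .
\]
The mixed area measures $S_{C_1,\dots,C_{n-1}}$ are nonnegative and weakly
continuous in the bodies, and $S_K=S_{K,\dots,K}$. It follows that
$K\mapsto\delta(K,f)$ is continuous on $\Ks$ for each $f\in D_s$.

\subsection{}\label{sec:proj}
For a segment $I$ of length $\ell$, the projection formula
\cite[Thm.~5.3.1]{Schneider} states that
\[
  V(I,C_1,\dots,C_{n-1})=\frac{\ell}{n}\,V(P_{I^\perp}C_1,\dots,P_{I^\perp}C_{n-1}).
\]
In particular, a mixed volume containing $I$ twice is zero. With $M=K+I$ and
$P=P_{I^\perp}K$, multilinearity therefore gives
\[
  V(M[n-k],f[k])=V(K[n-k],f[k])+\ell\,\frac{n-k}{n}\,V(P[n-1-k],f[k])
\]
for any difference of support functions $f$, the last term being absent if $k=n$.
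The cases $k=0,1,2$ are the three identities \eqref{eq:add}, where $S_P$ is
regarded as a measure on $S^{n-1}$ carried by $I^\perp$.

\subsection{}
Bodies and functions are interchangeable as test objects for LLBM.

\begin{fact}\label{fact:test}
A body $K\in\Ks$ satisfies LLBM if and only if $\delta(K,f)\geq0$ for all
$f\in D_s$.
\end{fact}

Wang's proof uses this equivalence too, with a reference to
\cite[App.~A]{Putterman}. The equivalence formulated in \cite{Putterman} concerns
all bodies $K$ simultaneously, which is enough for Theorem \ref{thm:eq}. Since the
hypothesis of Theorem \ref{thm:sum} concerns individual bodies, we prove the
version for a single $K$ in Appendix \ref{app}.

\section{LLBM for sums with zonoids}\label{sec:zonoid}

\subsection{Adding one segment at a time}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Let $\mathcal H$ be the class of all $C\in\Ks$ such that $\delta(P_EC,f)\geq0$ for
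every nonzero subspace $E$ and every $f\in D_s$. By hypothesis and
Fact \ref{fact:test}, $K\in\mathcal H$.

We claim that $C+I\in\mathcal H$ if $C\in\mathcal H$ and $I$ is an
origin-symmetric segment. Indeed, $P_E(C+I)=P_EC+P_EI$. If $\dim E=1$ or
$P_EI=\{0\}$, there is nothing to prove. Otherwise Proposition \ref{prop:split},
applied inside $E$, gives for some $g\in D_s$
\[
  \delta(P_E(C+I),f)\geq\delta(P_EC,g)+|P_EI|\,\delta(P_{E\cap I^\perp}C,g)\geq0 .
\]
Hence $K+I_1+\dots+I_m\in\mathcal H$ for all origin-symmetric segments
$I_1,\dots,I_m$, and $K+Z\in\mathcal H$ by continuity.
\end{proof}

\subsection{The case of zonoids}

\begin{corollary}[van Handel \cite{vH}]
If $Z\in\Ks$ is a zonoid, then $\delta(Z,f)\geq0$ for all $f\in D_s$.
\end{corollary}

\begin{proof}
We recall the computation for the unit ball $B\subseteq\R^n$, $n\geq2$
(cf.\ \cite{CLM}). By approximation and Lemma \ref{lem:inv}, it suffices to
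consider smooth even $f$ of mean zero. Since
$b_B(f)=\int((n-1)f^2-|\nabla f|^2)\,dS_B$, where $\nabla$ is the spherical
gradient,
\[
  \delta(B,f)=\int\bigl(|\nabla f|^2-nf^2\bigr)\,dS_B .
\]
This is nonnegative, because $f$ involves only spherical harmonics of degree at
least two, whose eigenvalues are at least $2n$. By homogeneity, centered balls of
every radius and dimension satisfy LLBM. Theorem \ref{thm:sum} now gives
$\delta(\eps B+Z,f)\geq0$ for all $f\in D_s$, and we let $\eps\to0$.
\end{proof}

\section{Equality cases for smooth bodies}\label{sec:eq}

\subsection{}
We need two estimates. The first is the case of a smooth body and a segment in
\cite[Fact~4.2]{Wang}, which refines \cite[Lem.~7.5.4]{Schneider}. In this case it
follows from Rolle's theorem.

\begin{lemma}\label{lem:rolle}
Let $K\in\Ks$ be smooth, let $e\in\partial K$ and $I=[-e,e]$, and put
$M_\eps=(K\div\eps I)+\eps I$. Then $(1-\eta_\eps)K\subseteq M_\eps\subseteq K$
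with $\eta_\eps=o(\eps)$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
Measure lengths in the norm $N$ with unit ball $K$. As $K$ is smooth, the convex
function $N$ is differentiable, hence $C^1$, away from the origin. Let $\omega$ be
the modulus of continuity of $\partial_eN$ on the shell $\{\frac12\leq N\leq1\}$,
and let $\eps\leq\frac14$.

The body $M_\eps$ is the union of all translates of $\eps I$ contained in $K$. So
if $x$ is an interior point of $K$ outside $M_\eps$, the chord of $K$ through $x$
parallel to $e$ is shorter than $2\eps$. At both of its endpoints $N=1$. Hence the
chord lies in the shell, and $\partial_eN$ vanishes at one of its points. It
follows that $|\partial_eN|\leq\omega(2\eps)$ on the chord, and so
$N(x)\geq1-2\eps\,\omega(2\eps)$. Since $M_\eps$ is closed, we may take
$\eta_\eps=2\eps\,\omega(2\eps)$.
\end{proof}

\begin{lemma}\label{lem:lip}
Fix $K\in\Ks$ and $f\in D_s$. If $M\in\Ks$ and $(1-\eta)K\subseteq M\subseteq K$
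with $0\leq\eta\leq\frac12$, then $\delta(M,f)\leq\delta(K,f)+O(\eta)$, with a
constant depending only on $K$ and $f$.
\end{lemma}

\begin{proof}
First, $f^2/h_K$ is a difference of support functions. Indeed, by the identity
$(h_L-h_{L'})^2=2h_L^2+2h_{L'}^2-h_{L+L'}^2$ and scaling, it suffices to check
this for $f=h_L$ with $L\in\Ks$ and $L\subseteq K$. In that case
\[
  \frac{h_L^2}{h_K}+h_K=\max_{0\leq s\leq1}\bigl(2s\,h_L+(1-s^2)h_K\bigr)
\]
is a support function.

By monotonicity and homogeneity, replacing $K[j]$ by $M[j]$ in a mixed volume with
other fixed bodies changes it by $O(\eta)$. By linearity, the same is true if the
other entries are fixed differences of support functions. This applies to $|M|$,
$a_M(f)$, $b_M(f)$ and $\int (f^2/h_K)\,dS_M$. As $f^2/h_M\geq f^2/h_K$, the lemma
follows.
\end{proof}

\subsection{}
It remains to compare these estimates with the integral in \eqref{eq:split}.

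\begin{proof}[Proof of Theorem \ref{thm:eq}]
The case $n=1$ is trivial, so let $n\geq2$. Take $I=[-e,e]$ and $M_\eps$ as in
Lemma \ref{lem:rolle}, and put $K_\eps=K\div\eps I$. By the two lemmas,
$\delta(M_\eps,f)\leq o(\eps)$. Apply Proposition \ref{prop:split} to
$M_\eps=K_\eps+\eps I$, and call its constant $c_\eps$. Both deficits on the right
of \eqref{eq:split} are nonnegative by assumption, so
\[
  \eps\int\frac{(f-c_\eps h_{M_\eps})^2}{h_{K_\eps}h_{M_\eps}}\,h_I\,dS_{K_\eps}
  \leq\delta(M_\eps,f)\leq o(\eps).
\]
Since $(1-\eps)K\subseteq K_\eps\subseteq M_\eps\subseteq K$, both bodies tend to
$K$, and the formula for $c_\eps$ shows that it has a limit $c$. Dividing by
$\eps$ and letting $\eps\downarrow0$, we obtain
\[
  \int\Bigl(\frac{f}{h_K}-c\Bigr)^2h_I\,dS_K=0 .
\]
The Gauss map of the smooth body $K$ is continuous and onto, so $S_K$ gives
positive mass to every nonempty open set. As $h_I>0$ off $e^\perp$, we get
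$f=ch_K$ off $e^\perp$, and then everywhere by continuity.
\end{proof}

\appendix
\section{Test bodies and test functions}\label{app}

We use two classical results. The first is the Alexandrov-Fenchel inequality
\cite[Secs.~7.3, 7.6]{Schneider}: for full-dimensional bodies
$C,C_1,\dots,C_{n-2}$ and a difference of support functions $\phi$,
\[
  V(\phi,C,C_1,\dots,C_{n-2})^2\geq
  V(\phi,\phi,C_1,\dots,C_{n-2})\,V(C,C,C_1,\dots,C_{n-2}).
\]
The second is that the Wulff shape
$W=\{x:\la x,u\ra\leq\phi(u)\text{ for all }u\in S^{n-1}\}$ of a positive
continuous function $\phi$ satisfies $h_W\leq\phi$, with equality $S_W$-almost
everywhere \cite[Lem.~7.5.1]{Schneider}.

\begin{proof}[Proof of Fact \ref{fact:test}]
Only one direction needs proof, and only for $n\geq2$. Suppose that $K$ satisfies
LLBM. By Lemma \ref{lem:inv}, $\delta(K,\cdot)\geq0$ on the convex cone
$\cC=\{h_L-ch_K:L\in\Ks,\ c\in\R\}$, and it suffices to consider $f\in D_s$ with
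$a_K(f)=0$. We approximate $f$ by elements of $\cC$.

For small $t>0$ let $W_t$ be the Wulff shape of $h_K+tf$, and put
$g_t=(h_{W_t}-h_K)/t\in\cC$. If $|f|\leq rh_K$, then $(1-tr)K\subseteq W_t$, so
$-rh_K\leq g_t\leq f$. Thus $g_t$ is uniformly bounded and $W_t\to K$. All limits
in Steps 1 and 2 are as $t\downarrow0$.

\textbf{Step 1}:
By the Alexandrov-Fenchel inequality, $w_j=V(W_t[j],K[n-j])$ is log-concave in
$j$. We have $w_{j+1}-w_j=tm_j$, where $m_j=V(g_t,W_t[j],K[n-1-j])$, so $m_j/w_j$
is nonincreasing for $0\leq j\leq n-1$. Now $m_0\leq V(f,K[n-1])=0$, whereas
$m_{n-1}=V(f,W_t[n-1])\to0$. Hence $m_j\to0$ for all $j$. In particular
$\int|f-g_t|\,dS_K=-nm_0\to0$, and by boundedness $g_t\to f$ in $L^2(S_K)$.

\textbf{Step 2}:
For $0\leq j\leq n-2$ write $V_j(\phi,\psi)=V(\phi,\psi,W_t[j],K[n-2-j])$ and
\[
  \cE_j(\phi,\psi)=\frac{V_j(\phi,K)V_j(\psi,K)}{V_j(K,K)}-V_j(\phi,\psi).
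\]
These forms are positive semidefinite by the Alexandrov-Fenchel inequality, and
$\cE:=\cE_0$ does not depend on $t$. Put $\theta=\frac1{n-1}$ and
$\bar\cE=\theta\sum_j\cE_j$; we write a repeated argument only once. Then
$\theta\cE\leq\bar\cE$ as quadratic forms, and $\bar\cE(\phi)\to\cE(\phi)$ for
fixed $\phi$. We claim that, for each fixed $\psi\in\cC$,
\begin{equation}\label{eq:claims}
  \cE(g_t,\psi)\leq\bar\cE(g_t,\psi)+o(1),\qquad \bar\cE(g_t)\leq\cE(f)+o(1).
\end{equation}

Let $\psi=h_L-ch_K$. Since $V_j(g_t,K)=m_j\to0$, we have
$\cE_j(g_t,\psi)=-V_j(g_t,L)+o(1)$. The sequence $v_j=V(L,W_t[j],K[n-1-j])$ is
log-concave and $v_{j+1}-v_j=tV_j(g_t,L)$. Therefore
$V_j(g_t,L)\leq\frac{v_j}{v_0}V_0(g_t,L)=V_0(g_t,L)+o(1)$, which proves the first
claim. For the second, telescoping and the properties of the Wulff shape give
\[
  t\sum_jV_j(g_t,g_t-f)=V(g_t-f,W_t[n-1])-V(g_t-f,K[n-1])\geq0 .
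\]
As $m_j\to0$, this yields $\bar\cE(g_t,g_t-f)\leq o(1)$, and so
\[
  \bar\cE(g_t)=\bar\cE(f)+2\bar\cE(g_t,g_t-f)-\bar\cE(g_t-f)\leq\cE(f)+o(1).
\]

\textbf{Step 3}:
For fixed $\psi\in\cC$ and $t\downarrow0$, \eqref{eq:claims} and
$\theta\cE\leq\bar\cE$ give
\begin{align*}
  \cE\bigl(\psi+\theta(g_t-\psi)\bigr)
  &\leq\cE(\psi)+\theta\bigl(2\bar\cE(\psi,g_t-\psi)+\bar\cE(g_t-\psi)\bigr)+o(1)\\
  &=\cE(\psi)+\theta\bigl(\bar\cE(g_t)-\bar\cE(\psi)\bigr)+o(1)\\
  &\leq(1-\theta)\cE(\psi)+\theta\cE(f)+o(1).
\end{align*}
Define $\psi_0=0$ and $\psi_{k+1}=(1-\theta)\psi_k+\theta g_{t_k}\in\cC$, choosing
$t_k$ so small that both the last error term for $\psi=\psi_k$ and
$\|g_{t_k}-f\|_{L^2(S_K)}$ are at most $2^{-k}$. Since $0\leq1-\theta<1$, we get
$\psi_k\to f$ in $L^2(S_K)$ and $\limsup_k\cE(\psi_k)\leq\cE(f)$. Finally,
\[
  \delta(K,\phi)=n(n-1)\cE(\phi)+\frac{a_K(\phi)^2}{n|K|}-\int\frac{\phi^2}{h_K}\,dS_K,
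\]
and the last two terms are continuous in $L^2(S_K)$. Hence
$\delta(K,f)\geq\limsup_k\delta(K,\psi_k)\geq0$.
\end{proof}

\end{document}
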